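# On Sasakian structures with a common contact structure

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Sasakian manifolds are the odd-dimensional counterparts of Kähler manifolds, and each of them carries an underlying contact structure. A closed Sasakian manifold has *basic Hodge numbers* $h^{p,q}$. For a regular structure, these are the Hodge numbers of the projective manifold of Reeb orbits. One would like to know how much of the structure is needed to recover them. The following is known:

1. the basic Betti numbers depend only on the manifold [BG];
2. the basic Hodge numbers depend only on the CR structure [GNT], and they are constant in smooth families of Sasakian structures [R];
3. they are determined neither by the manifold nor by the homotopy class of the almost contact structure [KP].

The contact structure lies between the data in (2) and the data in (3). As far as we know, this case has remained open.

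**Question:** Do two Sasakian structures with the same underlying contact structure have the same basic Hodge numbers?

In this note we show that the answer is negative (Theorem 4.4): *in every odd dimension $\ge 17$ there are closed simply connected contact manifolds carrying arbitrarily many regular Sasakian structures with pairwise different $h^{3,0}$.* By (1), a fixed manifold allows only finitely many values of $h^{3,0}$, so "arbitrarily many" cannot be replaced by "infinitely many".

The same examples have two further consequences. The first concerns singularities. The link of a normal surface singularity determines whether the singularity is rational [A, N]. In higher dimensions, McLean [Mc] proved that the contact structure of the link detects canonical and terminal singularities among the numerically $\mathbb Q$-Gorenstein ones whose link has $b_1=0$. We show that, for general normal isolated singularities, *the contact link detects neither rationality nor the Cohen–Macaulay property* (Corollary 4.5).

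The second concerns Zoll contact forms, which are the local maximizers of the systolic ratio [AB]. We show that *one contact structure can have arbitrarily many Zoll forms with different systolic ratios* (Corollary 4.6).

Our construction is loosely related to an idea of Ibáñez, Rudyak, Tralle and Ugarte [IRTU]. They move a symplectic form in a family on a fixed nilmanifold and exploit the member at which the rank of the Lefschetz map drops. We work on the total space $Y$ of a negative vector bundle over a projective manifold $Z$. There we find a pencil $\omega+t\pi^*\omega_Z$, $t\ge0$, of symplectic forms. For $t>0$ its Lefschetz maps on $H^*(Y)=H^*(Z)$ are those of a Kähler class. For $t=0$ they vanish, and $Z$ becomes isotropic. We prove that this special member is a subcritical Weinstein structure filling the Sasakian sphere bundle. Hence the contact structure depends only on the homotopy type of $Z$ and on the complex vector bundle $TY$ (Theorem 3.7).

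Several ingredients come from elsewhere. Adding the real part of a holomorphic 2-form to a Kähler form is a classical device, see [D]; the model case is the hyperkähler rotation of $T^*\mathbb{CP}^d$. The sphere bundles are the fibre joins of Yamazaki [Y]. The uniqueness of subcritical Weinstein structures is due to Cieliebak and Eliashberg [CE], and Lemma 3.6 is a form of Mazur's stable equivalence theorem [Ma]. For earlier work on Stein and subcritical fillings of Boothby–Wang bundles, see [BC, KO, O].

## 2. Preliminaries and notation

Let $Z$ be a connected projective manifold of complex dimension $d\ge1$, and let $E=L_1\oplus\dots\oplus L_m$ be a sum of ample line bundles on $Z$. We put $n=d+m$ and $N=E^*$. We denote by $\pi:Y\to Z$ the total space of $N$ and by $J$ its complex structure, and we identify $Z$ with the zero section.

Give each $L_j$ a Hermitian metric of positive curvature, and let $\rho:Y\to\mathbb R$ be the squared norm. In local fibre coordinates, $\rho=\sum e^{\varphi_j}|v_j|^2$, where the $\varphi_j$ are strictly plurisubharmonic functions on open sets of $Z$. Put $\lambda_0=-\frac14\,d\rho\circ J$ and $\omega_0=d\lambda_0$. Then
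$$
\omega_0=\frac i2\sum_j e^{\varphi_j}\left(\eta_j\wedge\bar\eta_j+|v_j|^2\,\partial\bar\partial\varphi_j\right),\qquad \eta_j=dv_j+v_j\,\partial\varphi_j .
$$
So $\omega_0(w,Jw)\ge0$ for every tangent vector $w$. For $w\neq0$, equality holds exactly when $w$ is tangent to $Z$ at a point of $Z$. In particular, $g=\omega_0(\cdot,J\cdot)$ is a Kähler metric on $Y\setminus Z$.

Let $R$ be the vector field generating the dilations $v\mapsto e^sv$. Since $\lambda_0(R)=0$ and $\mathcal L_R\lambda_0=2\lambda_0$, we have
$$
i_R\omega_0=2\lambda_0,\qquad d\rho=2g(R,\cdot),\qquad g(R,R)=\rho. \tag{2.a}
$$
We denote by $M(Z,E)$ the sphere bundle $\{\rho=1\}$ with the contact structure $\ker\lambda_0$. Its dimension is $2n-1$.

**2.1. Recollection** (see [BG, Y]). (i) The manifold $Y\setminus Z$ is a Kähler cone over $M(Z,E)$, so $M(Z,E)$ is Sasakian. The Reeb flow is multiplication by unit complex numbers. The structure is therefore regular, and its orbit space is the bundle $B=\mathbb P(N)$ of lines in $N$. The basic Hodge numbers are
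$$
h^{p,q}(B)=\sum_{j=0}^{m-1}h^{p-j,q-j}(Z).
$$

(ii) A contact form is called *Zoll* if its Reeb flow is a free circle action. Let $\alpha$ be the multiple of $\lambda_0$ whose Reeb orbits on $M(Z,E)$ have period 1. It is Zoll, and
$$
\int_{M(Z,E)}\alpha\wedge(d\alpha)^{n-1}=\int_B c_1(\mathcal O_B(1))^{n-1}=\int_Z\ \prod_j\bigl(1-c_1(L_j)\bigr)^{-1}.
$$
The systolic ratio of $\alpha$ is the inverse of this volume.

(iii) Let $C(Z,E)=\operatorname{Spec}\bigoplus_{k\ge0}H^0(Z,\operatorname{Sym}^kE)$ be the affine cone over $(B,\mathcal O_B(1))$. It is normal and smooth outside the vertex, and the contraction $Y\to C(Z,E)$ of $Z$ is a resolution. The contact link of the vertex is $M(Z,E)$. Indeed, embed the cone by homogeneous generators $z_k$. Outside the vertex, the functions $(1-t)\rho+t\sum|z_k|^2$, $0\le t\le1$, are strictly plurisubharmonic and increase along $R$. So Gray's theorem applies to their level sets.

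A *Weinstein domain* is a compact manifold $D^{2n}$ with a 1-form $\lambda$ and a Morse function $\phi$ subject to the following conditions. The form $d\lambda$ is symplectic, and $\partial D$ is a regular level on which $\phi$ is maximal. The Liouville field $X$, defined by $i_Xd\lambda=\lambda$, satisfies
$$
d\phi(X)\ge\delta\left(|X|^2+|d\phi|^2\right)
$$
for some $\delta>0$. The domain is *subcritical* if all critical points of $\phi$ have index less than $n$. We use the following result of Cieliebak and Eliashberg [CE, Chapter 14].

**2.2. Theorem.** *Consider two subcritical Weinstein structures on the same domain $D$, $\dim D\ge6$. If their symplectic forms are homotopic through non-degenerate 2-forms, then the structures are Weinstein homotopic. In particular, they induce isotopic contact structures on $\partial D$.* ∎

We also need a part of the homotopy classification of 6-manifolds, due to Wall and Zhubr [W, Z]; see also [OV].

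**2.3. Theorem.** *Let $Z,Z'$ be closed, oriented, simply connected smooth spin 6-manifolds with torsion-free homology and with $b_3(Z)=b_3(Z')$. Suppose that an isomorphism $H^2(Z';\mathbb Z)\to H^2(Z;\mathbb Z)$ preserves the triple cup product, and preserves the linear form $u\mapsto\int p_1u$ modulo $48$. Then it is induced by a homotopy equivalence $Z\to Z'$.* ∎

Our explicit examples are built from double covers. For $a,b\ge1$, let $Z(a,b)$ be a double cover of $W=\mathbb{CP}^2\times\mathbb{CP}^1$ branched along a smooth surface $\Sigma$ of bidegree $(2a,2b)$. We write $x,y$ for the two hyperplane classes and $\mathcal O(u,v)$ for the line bundle with first Chern class $ux+vy$. The same symbols denote their pullbacks to $Z(a,b)$.

**2.4. Recollection.** (i) By the Lefschetz theorem for cyclic covers with ample branch divisor [Co], $Z(a,b)$ is simply connected and $H_2(Z(a,b);\mathbb Z)\to H_2(W;\mathbb Z)$ is an isomorphism. Hence $H^2(Z(a,b);\mathbb Z)=\mathbb Zx\oplus\mathbb Zy$, and the homology is torsion-free by Poincaré duality. We have $x^3=0$, $y^2=0$ and $\int x^2y=2$.

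(ii) The direct image of $\mathcal O_{Z(a,b)}$ on $W$ is $\mathcal O\oplus\mathcal O(-a,-b)$.

(iii) The manifold $Z(a,b)$ is the zero set of a section of $\mathcal O(2a,2b)$ on the total space of $\mathcal O(a,b)$. So, in topological $K$-theory,
$$
[TZ(a,b)]=[TW]+[\mathcal O(a,b)]-[\mathcal O(2a,2b)].
$$

## 3. Contact structures on sphere bundles

**3.1. Definition.** We call $E$ *large* if there is a holomorphic bundle map $\vartheta:TZ\to E$ which is injective on every fibre.

**3.2. Lemma.** *If $m\ge2d$ and every bundle $\Omega^1_Z\otimes L_j$ is globally generated, then $E$ is large.*

*Proof.* The bundle $\operatorname{Hom}(TZ,E)$ is generated by its space of sections $\Gamma$. Hence the variety
$$
\{(\vartheta,[w])\in\Gamma\times\mathbb P(TZ):\vartheta(w)=0\}
$$
has dimension $\dim\Gamma+(2d-1)-m<\dim\Gamma$. It cannot project onto $\Gamma$. ∎

For the rest of this section we assume that $E$ is large, and we fix $\vartheta=(\vartheta_1,\dots,\vartheta_m)$ as in 3.1. It defines a global holomorphic 1-form $\theta=\sum v_j\vartheta_j$ on $Y$. Put
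$$
\mu=\operatorname{Re}\theta,\qquad \lambda=\lambda_0+\mu,\qquad \omega=d\lambda .
$$
The form $d\mu$ has type $(2,0)+(0,2)$, so $d\mu(w,Jw)=0$ for all $w$. Moreover, $\mu(R)=0$ and $\mathcal L_R\mu=\mu$, which gives
$$
i_R\,d\mu=\mu. \tag{3.a}
$$

**3.3. Lemma.** *Let $\omega_Z$ be a Kähler form on $Z$. The form $\omega+t\pi^*\omega_Z$ is symplectic on $Y$ for every $t\ge0$, and it tames $J$ for $t>0$. The form $\lambda$ vanishes at every point of $Z$; in particular, $Z$ is isotropic for $\omega$.*

*Proof.* We have
$$
(\omega+t\pi^*\omega_Z)(w,Jw)=\omega_0(w,Jw)+t\,\pi^*\omega_Z(w,Jw).
$$
This is positive for $t>0$ and $w\ne0$.

Now let $t=0$ and $i_w\omega=0$. Then $\omega_0(w,Jw)=0$, so we may assume that $w$ is tangent to $Z$ at a point of $Z$. For such a vector,
$$
i_w\omega=-\operatorname{Re}\sum_j\vartheta_j(w)\,dv_j .
$$
Thus $\vartheta(w)=0$, and so $w=0$. The last assertion holds because both $\lambda_0$ and $\mu$ vanish at $v=0$. ∎

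The next lemma shows that passing from $\lambda_0$ to $\lambda$ does not change the contact structure, however large $\mu$ is compared with $\lambda_0$.

**3.4. Lemma.** *For every $s\in[0,1]$, the form $\lambda_s=\lambda_0+s\mu$ has symplectic differential on $Y\setminus Z$, and its Liouville field $X_s$ satisfies*
$$
d\rho(X_s)\ge\rho .
$$
*In particular, $(\{\rho=1\},\ker\lambda)$ is contactomorphic to $M(Z,E)$.*

*Proof.* On $Y\setminus Z$ we have $\omega_0=g(J\cdot,\cdot)$. Write $s\,d\mu=g(A\cdot,\cdot)$. The endomorphism $A$ is skew-symmetric. It anticommutes with $J$, because $d\mu(J\cdot,J\cdot)=-d\mu$. Therefore $S=-A^2$ is symmetric, is non-negative, and commutes with $J$ and $A$. Furthermore,
$$
(J+A)^2=-(1+S).
$$
So $d\lambda_s=g((J+A)\cdot,\cdot)$ is non-degenerate.

By (2.a) and (3.a), the equation $i_{X_s}d\lambda_s=\lambda_s$ reads $(J+A)X_s=(\frac12J+A)R$. Applying $-(1+S)^{-1}(J+A)$ to both sides, we get
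$$
X_s=(1+S)^{-1}\left(\tfrac12+S-\tfrac12JA\right)R .
$$
The operator $JA$ is skew-symmetric and commutes with $S$. Hence $(1+S)^{-1}JA$ is skew-symmetric and does not contribute to $g(X_s,R)$. Using (2.a) again, we obtain
$$
d\rho(X_s)=2g\left((1+S)^{-1}(\tfrac12+S)R,\,R\right)\ge g(R,R)=\rho .
$$
Thus every $\lambda_s$ restricts to a contact form on $\{\rho=1\}$, and Gray's theorem gives the last assertion. ∎

**3.5. Proposition.** *If $E$ is large and $m>d$, then a closed disc bundle $D\subset Y$ carries a subcritical Weinstein structure with symplectic form $\omega$ whose boundary is contactomorphic to $M(Z,E)$.*

*Proof.* Let $X$ be the Liouville field of $\lambda$. By 3.3 and 3.4, it is smooth on $Y$, vanishes on $Z$, and satisfies $d\rho(X)\ge\rho$.

Choose a Morse function $f$ and a Riemannian metric on $Z$. We also write $f$ for $f\circ\pi$. For $v\in N_z\subset T_zY$, put
$$
H(v)=\omega_z(\nabla f(z),v),
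$$
and define a vector field $X'$ on $Y$ by $i_{X'}\omega=dH$. Since $Z$ is isotropic, $dH=i_{\nabla f}\,\omega$ at all points of $Z$. So $X'=\nabla f$ along $Z$. In particular, $X'$ is tangent to $Z$, and hence $d\rho(X')$ vanishes to second order on $Z$.

Put $\nu=\sqrt\rho$ and $\beta=|\nabla f|\circ\pi$. On the compact set $\{\rho\le2\}$ there is a constant $c$ such that
$$
|d\rho(X')|\le c\nu^2,\qquad |df(X)|\le c\nu\beta,\qquad df(X')\ge\beta^2-c\nu\beta .
$$
The form $\lambda+\varepsilon\,dH$ has Liouville field $X+\varepsilon X'$. Let $\phi_\varepsilon=\rho+\varepsilon^2f$. For all sufficiently small $\varepsilon\ge0$,
$$
d\phi_\varepsilon(X+\varepsilon X')\ge(1-c\varepsilon)\nu^2+\varepsilon^3\beta^2-2c\varepsilon^2\nu\beta\ge\tfrac12\left(\nu^2+\varepsilon^3\beta^2\right). \tag{3.b}
$$
Here we used the inequality $2\varepsilon^2\nu\beta\le\varepsilon^{1/2}(\nu^2+\varepsilon^3\beta^2)$.

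Fix a small $\varepsilon>0$, and let $D=\{\phi_\varepsilon\le1\}$. This is a disc bundle over $Z$. Both $|X+\varepsilon X'|$ and $|d\phi_\varepsilon|$ are bounded on $D$ by a constant multiple of $\nu+\beta$. So (3.b) gives the inequality required of a Weinstein domain.

Since $d\phi_\varepsilon(R)=2\rho$, the critical points of $\phi_\varepsilon$ are the critical points of $f$ on $Z$. They are non-degenerate and have the same indices as for $f$. These indices are at most $2d<n$.

Finally, by (3.b), the form $\lambda+\varepsilon'dH$ is a contact form on $\{\phi_{\varepsilon'}=1\}$ for every $\varepsilon'\in[0,\varepsilon]$. By Gray's theorem and 3.4, $\partial D$ is contactomorphic to $M(Z,E)$. ∎

**3.6. Lemma.** *Let $D_0,D_1$ be closed disc bundles of real rank $2m$ over closed simply connected $2d$-manifolds $Z_0,Z_1$, where $m>d\ge1$. Let $\Phi:TD_0\to TD_1$ be a fibrewise isomorphism covering a homotopy equivalence. Then $\Phi$ is homotopic, through fibrewise isomorphisms, to the differential of a diffeomorphism $D_0\to D_1$.*

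*Proof.* The manifold $D_0$ has no closed components. By the Smale–Hirsch theorem (see [EM]), $\Phi$ is homotopic to the differential of an immersion $j:D_0\to\operatorname{int}D_1$. Since $4d<\dim D_1$, a $C^1$-small perturbation makes $j$ injective on $Z_0$, and hence near $Z_0$. After composing with a fibrewise contraction of $D_0$, we may assume that $j$ is an embedding. It is still a homotopy equivalence.

Let $K$ be the closure of $D_1\setminus j(D_0)$. Its two boundary components are $S^{2m-1}$-bundles over simply connected spaces, so they are simply connected. The manifold $K$ is a deformation retract of $D_1\setminus j(Z_0)$, which is simply connected because $j(Z_0)$ has codimension $2m\ge4$. By excision,
$$
H_*(K,j(\partial D_0))=H_*(D_1,j(D_0))=0 .
$$
Since $\dim K\ge6$, the h-cobordism theorem shows that $K$ is a collar. Therefore $j$ is isotopic through embeddings to a diffeomorphism onto $D_1$. ∎

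**3.7. Theorem.** *Let $Z_0,Z_1$ be simply connected projective manifolds of dimension $d\ge1$. Let $E_i\to Z_i$ be large bundles, each a sum of $m>d$ ample line bundles. Suppose that there is a homotopy equivalence $F:Z_0\to Z_1$ such that*
$$
F^*(TZ_1\oplus E_1^*)\cong TZ_0\oplus E_0^*
$$
*as topological complex vector bundles. Then $M(Z_0,E_0)$ and $M(Z_1,E_1)$ are contactomorphic.*

*Proof.* Let $D_i$ be the Weinstein domains given by 3.5, with complex structures $J_i$ and symplectic forms $\omega^{(i)}$. We have $TD_i\cong\pi^*(TZ_i\oplus E_i^*)$. So there is a complex linear fibrewise isomorphism $TD_0\to TD_1$ covering a homotopy equivalence. By 3.6, there is a diffeomorphism $\psi:D_0\to D_1$ such that $\psi^*J_1$ is homotopic to $J_0$.

The pencil of 3.3 joins $\omega^{(i)}$, through symplectic forms, to a form taming $J_i$. The non-degenerate forms taming a given almost complex structure make up a convex set. Hence $\omega^{(0)}$ and $\psi^*\omega^{(1)}$ are homotopic through non-degenerate 2-forms. The result now follows from 2.2 and 3.5. ∎

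## 4. Contact manifolds with several Sasakian structures

To apply 3.7, we need homotopy equivalent threefolds with different Hodge numbers, and bundles over them which compensate for the differences between their tangent bundles.

**4.1. Lemma.** *The threefold $Z=Z(a,b)$ has $h^{1,0}=h^{2,0}=0$. With $q=2a-1$, its other invariants are*
$$
c_1=(3-a)x+(2-b)y,\qquad \int p_1x=-12ab,\qquad \int p_1y=6(1-a^2),
$$
$$
b_3=2\bigl((3b-1)q^2+q-1\bigr),\qquad h^{3,0}=\tfrac18(q-1)(q-3)(b-1).
$$

*Proof.* By 2.4(iii), $c_1=c_1(W)-(ax+by)$ and $p_1=3x^2-3(ax+by)^2$. This gives the first line.

We have $c_1(W)=3x+2y$ and $c_2(W)=3x^2+6xy$. By adjunction,
$$
\chi(\Sigma)=\int_W\Sigma\left(c_2(W)-c_1(W)\Sigma+\Sigma^2\right)=6b(2a-1)^2+12a-8a^2 .
$$
The formula for $b_3$ follows from $6-b_3=\chi(Z)=12-\chi(\Sigma)$.

By 2.4(ii), $H^k(Z,\mathcal O_Z)=H^k(W,\mathcal O(-a,-b))$ for $k>0$. This group vanishes for $k=1,2$ and has dimension $\frac12(a-1)(a-2)(b-1)$ for $k=3$. ∎

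**4.2. Proposition.** *For every $r\ge1$ there are threefolds $Z_i=Z(a_i,b_i)$, $i=0,\dots,r$, with $1=a_0<a_1<\dots<a_r$, such that:*

(i) *there are homotopy equivalences $F_i:Z_0\to Z_i$ with $F_i^*x=x$ and $F_i^*y=y$;*

(ii) $0=h^{3,0}(Z_0)<h^{3,0}(Z_1)<\dots<h^{3,0}(Z_r)$.

*Proof.* Put $q_0=1$, and choose primes $q_1<\dots<q_r$ congruent to $1$ modulo $12$. By the Chinese Remainder Theorem, there are arbitrarily large integers $G$ such that
$$
G\equiv0\pmod{12},\qquad G\equiv q_i\pmod{q_i^2}\quad\text{for all } i.
$$
For such a $G$, the number $G+q_i^2-q_i$ is divisible by $12q_i^2$. Set
$$
a_i=\frac{q_i+1}2,\qquad b_i=\frac{G+q_i^2-q_i}{3q_i^2}.
$$
Then $a_i$ is odd and $b_i$ is divisible by $4$. By 4.1, every $Z_i$ is spin, has $b_3=2(G-1)$, and satisfies
$$
\int p_1x\equiv\int p_1y\equiv0\pmod{48}.
$$
Now (i) follows from 2.4(i) and 2.3.

Clearly $h^{3,0}(Z_0)=0$. For $i\ge1$, Lemma 4.1 gives
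$$
\lim_{G\to\infty}\frac{h^{3,0}(Z_i)}{G}=\frac1{24}\Bigl(1-\frac1{q_i}\Bigr)\Bigl(1-\frac3{q_i}\Bigr).
$$
These limits are positive and strictly increasing in $i$. So (ii) holds for large $G$. ∎

Fix the threefolds of 4.2 and an integer $m\ge6$. By Serre's theorem there is $u_0\ge\max_i\{a_i,b_i\}$ such that all the bundles $\Omega^1_{Z_i}\otimes\mathcal O(u_0,u_0)$ are globally generated. Then $\Omega^1_{Z_i}\otimes\mathcal O(u,v)$ is globally generated whenever $u,v\ge u_0$. Fix $U\ge u_0+a_r$. For integers $V$ and $v_{ij}$, define a bundle of rank $m$ on $Z_i$ by
$$
E_i=\mathcal O(U-a_i,U)^{\oplus2}\oplus\mathcal O(2U+a_i,U)\oplus\mathcal O(U,U)^{\oplus(m-6)}\oplus\bigoplus_{j=0}^2\mathcal O(U+j,\,V+v_{ij}).
$$

**4.3. Proposition.** *One can choose the integers $v_{ij}$ so that, for all sufficiently large $V$, the following holds for every $i$:*

(i) *each summand $\mathcal O(u,v)$ of $E_i$ has $u,v\ge u_0$, and $E_i$ is large;*

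(ii) $F_i^*(TZ_i\oplus E_i^*)\cong TZ_0\oplus E_0^*$ *as topological complex vector bundles.*

*Proof.* Let $P=[\mathcal O(1,0)]$ and $Q=[\mathcal O(0,1)]$. Then
$$
K(W)=\Lambda\oplus(Q-1)\Lambda,\qquad \Lambda=\mathbb Z[P]/(P-1)^3,\qquad Q^v=1+v(Q-1).
$$
By 2.4(iii), the class of $TZ_i\oplus E_i^*$ is the pullback of
$$
\tau_i=[TW]+P^{a_i}Q^{b_i}-P^{2a_i}Q^{2b_i}+[E_i^*]\in K(W).
$$
Modulo $Q-1$, the terms of $\tau_i$ which depend on $i$ add up to
$$
P^{a}-P^{2a}+2P^{a-U}+P^{-2U-a},\qquad a=a_i. \tag{4.a}
$$
An element $\sum c_kP^k$ of $\Lambda$ is determined by the three numbers $\sum c_k$, $\sum c_kk$ and $\sum c_kk^2$. For (4.a) these numbers are $3$, $-4U$ and $6U^2$, and they do not depend on $a$.

Thus, if all the $v_{ij}$ are zero, then $\tau_i-\tau_0=(Q-1)\gamma_i$ for some $\gamma_i\in\Lambda$ independent of $V$. Introducing the $v_{ij}$ changes $\tau_i$ by
$$
-(Q-1)\sum_{j=0}^2v_{ij}P^{-U-j}.
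$$
The elements $P^{-U},P^{-U-1},P^{-U-2}$ form a $\mathbb Z$-basis of $\Lambda$. We take $v_{ij}$ to be the coordinates of $\gamma_i$ in this basis. Then $\tau_i=\tau_0$ for all $i$ and all $V$.

By 4.2(i), the map $F_i^*$ preserves the pullbacks of $P$ and $Q$. So the two bundles in (ii) are stably isomorphic. They have rank $m+3\ge3$ over a 6-dimensional complex, and hence they are isomorphic.

For large $V$, all summands have $u,v\ge u_0$. They are ample because $Z_i\to W$ is finite, and $E_i$ is large by 3.2. ∎

**4.4. Theorem.** *For every $n\ge9$ and $r\ge1$ there is a closed simply connected contact manifold $(M,\xi)$ of dimension $2n-1$ with regular Sasakian structures $\mathcal S_0,\dots,\mathcal S_r$, all having underlying contact structure $\xi$, such that*
$$
0=h^{3,0}(\mathcal S_0)<h^{3,0}(\mathcal S_1)<\dots<h^{3,0}(\mathcal S_r).
$$

*Proof.* Take $m=n-3$, and let $Z_i$ and $E_i$ be as in 4.2 and 4.3. By 3.7, every $M(Z_i,E_i)$ is contactomorphic to $(M,\xi):=M(Z_0,E_0)$. This manifold is an $S^{2m-1}$-bundle over $Z_0$, so it is simply connected.

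Let $\mathcal S_i$ be the Sasakian structure of $M(Z_i,E_i)$, transported to $M$ by the contactomorphism. By 2.1(i), $h^{3,0}(\mathcal S_i)=h^{3,0}(Z_i)$, and the assertion follows from 4.2(ii). ∎

For example, $r=1$, $q_1=13$ and $G=1872$ give two Sasakian structures on one contact 17-manifold, with the following basic Hodge numbers.

**Table 1: Two Sasakian structures with the same contact structure**

| Threefold | $b_3$ of the threefold | $h^{3,0}$ | $h^{2,1}$ |
|---|---|---|---|
| $Z(1,624)$ | 3742 | 0 | 1871 |
| $Z(7,4)$ | 3742 | 45 | 1826 |

**4.5. Corollary.** *In every complex dimension $n\ge9$ there are two normal isolated singularities with contactomorphic links, one of which is rational while the other is not Cohen–Macaulay.*

*Proof.* Take the vertices of the cones $C_i=C(Z_i,E_i)$, $i=0,1$. By 2.1(iii), their links are the contactomorphic manifolds $M(Z_i,E_i)$.

The resolution $Y_0$ of the affine variety $C_0$ satisfies
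$$
H^p(Y_0,\mathcal O)=\bigoplus_{k\ge0}H^p(Z_0,\operatorname{Sym}^kE_0).
$$
Let $p>0$. The term with $k=0$ vanishes by 4.1, since $a_0=1$. For $k>0$, the bundle $\operatorname{Sym}^kE_0$ is a sum of line bundles $\mathcal O(u,v)$ with $u\ge a_0$ and $v\ge b_0$. These have no higher cohomology by 2.4(ii). So $C_0$ is rational, and in particular Cohen–Macaulay.

For $C_1$, put $B_1=\mathbb P(E_1^*)$. The local cohomology at the vertex is
$$
H^4_{\mathfrak m}(\mathcal O_{C_1})=\bigoplus_{k\in\mathbb Z}H^3(B_1,\mathcal O_{B_1}(k)).
$$
The term with $k=0$ has dimension $h^{3,0}(Z_1)>0$. Since $4<n$, the cone $C_1$ is not Cohen–Macaulay. ∎

**4.6. Corollary.** *The manifold $(M,\xi)$ of 4.4 can be chosen so that $\xi$ has $r+1$ Zoll contact forms with pairwise different systolic ratios.*

*Proof.* We compare the volumes in 2.1(ii). Write $E_i=\bigoplus_k\mathcal O(u_k,v_k)$, and put $\sigma_1=\sum u_k$ and $\sigma_2=\sum u_k^2$. Using $y^2=x^3=0$ and $\int x^2y=2$, we obtain
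$$
\int_{Z_i}\prod_k(1-u_kx-v_ky)^{-1}=\sum_kv_k\left((\sigma_1+u_k)^2+\sigma_2+u_k^2\right).
$$
This is an affine function of $V$. Here $\sigma_1=(m+1)U+3-a_i$, and $\sigma_2-3a_i^2$ does not depend on $i$. So, up to a summand independent of $i$, the coefficient of $V$ is
$$
12a_i^2-6a_i\bigl((m+2)U+4\bigr).
$$
This expression is strictly decreasing in $a_i$ on the interval $[0,U]$. Hence the $r+1$ volumes are pairwise different for large $V$. ∎

**4.7. Remark.** The bound $n\ge9$ comes from $d=3$ and the condition $m\ge2d$ in 3.2; we do not claim that it is optimal. In dimension 3 the basic Hodge numbers are determined by the basic Betti numbers, so the Question has a positive answer there. Our argument does not decide it in dimensions $5,7,\dots,15$.
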